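\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Acal}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}

\title{Conditional Generative Learning under Wasserstein Loss\\ without Density Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimax estimation of H\"older continuous conditional laws under integrated $W_p^\kappa$ loss, for every $p>1$, every $\kappa\ge1$, and an arbitrary covariate distribution. Park, Moon, and Kim solved this problem for $p=1$, and for $p>1$ when the response densities are bounded above and below. We remove the density bounds. For unrestricted responses we obtain the exact rate in every dimension. For Besov densities we obtain the exact rate for all integrability indices and all smoothness values, with at most one exceptional smoothness for each $p$ and response dimension. At that value our bounds differ by a logarithmic factor, and we show that a logarithm can be necessary. The proofs rest on two unconditional results. First, the empirical measure of $m$ points satisfies $\E W_p^p\lesssim m^{-1/2}$ in the critical dimension $d=2p>2$, which removes the logarithm from the Fournier--Guillin bound. Second, the lower bounds of Niles-Weed and Berthet for smooth densities that may vanish are attained at every nonexceptional smoothness.
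\end{abstract}

\section{Introduction}

A conditional generator should reproduce the law of a response $Y$ given a covariate $X$. That law may have atoms, separated modes, or regions of very low density. Wasserstein loss remains meaningful in all these cases, so it is natural to ask for a minimax theory that allows them.

Let $X\in[0,1]^{d_x}$ have an arbitrary distribution, let $Y\in[0,1]^d$, and suppose that the conditional law $Q_x$ is $\beta$-H\"older in $x$ under $W_p$. Park, Moon, and Kim \cite{PMK} determined the minimax integrated $W_1^\kappa$ risk for unrestricted responses and for densities in a Besov ball $B^\tau_{r,v}$. For $p>1$ their theorem requires densities bounded away from zero and infinity, and also $r\ge p$ when $\tau>0$ and $d>2$. They leave open how far the density bounds can be relaxed.

We extend their $W_1$ theorem to every $p>1$ without these conditions. With $\tau=0$ standing for unrestricted responses, the minimax risk from $n$ observations is of order
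\[
 n^{-\kappa/\kappa_c}\vee n^{-1},
 \qquad
 \kappa_c=\frac{d_x}{\beta}+\max\Bigl\{2p,\ \frac{p(d+\tau)}{p+\tau},\ \frac{d+2\tau}{1+\tau}\Bigr\}.
\]
The last entry of the maximum gives the exponent of \cite{PMK}. The other two come from gaps in the support and from regions of low density. The formula holds up to constants except at one positive value of $\tau$, which exists only for some pairs $(p,d)$. There we determine the risk only up to a logarithmic factor, and we prove that the formula can fail.

The passage from unconditional to conditional estimation follows \cite{PMK}. The new work concerns the unconditional problem, in which two upper bounds were missing. One is a bound for the empirical measure when $d=2p$. The other is a bound for smooth densities near their zero sets.

\subsection{Related work}

For the empirical measure of $m$ points in a cube, Fournier and Guillin \cite{FG} bound $\E W_p^p$ by $m^{-1/2}$ if $d<2p$, by $m^{-p/d}$ if $d>2p$, and by $m^{-1/2}\log m$ if $d=2p$; see also \cite{WB}. For $p=1$ and $d=2$ the correct factor is $\sqrt{\log m}$ \cite{AKT,BL}. For $p>1$ the logarithmic bound is still the one used in recent work \cite{KW}. Theorem~\ref{thm:emp} shows that no such factor is needed.

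Niles-Weed and Berthet \cite{NWB} showed that smooth densities are harder to estimate under $W_p$ when they may vanish. All three powers in our unconditional rate occur as lower bounds in their paper. Without a lower density bound, their upper bound for $p>1$ covers $p\ge2$ and H\"older smoothness $\tau<1$, with a logarithm when $d-\tau=2p$. Theorem~\ref{thm:uncond} covers every $p>1$, $\tau>0$, and $1\le r,v\le\infty$. For earlier work on conditional estimation we refer to the survey in \cite{PMK}.

Several tools are borrowed. The occupancy thresholds, the packing of terminal cells, and the rare atom lower bound are from \cite{PMK}. Our estimator is a minimum distance estimator in the manner of Yatracos \cite{Yat}. We use pointwise gradient inequalities and Lipschitz truncation as in \cite{Haj,AF}. Covering semialgebraic sets by few charts is an idea of Yomdin \cite{Yom}, and polylogarithmic covers appear in \cite{BN}. We derive the version we need from L-regular decompositions \cite{Kur,KP}.

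Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:loc} deduces it from the unconditional results of Section~\ref{sec:uncond}. Those results are proved in the appendices.

\section{Main results}\label{sec:main}

\subsection{Statistical model and losses}

Let $\X=[0,1]^{d_x}$ and $\Y=[0,1]^d$. We observe $n$ independent copies of $(X,Y)\sim P$. Write $P_X$ for the covariate law, $S_X$ for its support, and $Q_x$ for the law of $Y$ given $X=x$. For $1<p<\infty$ and $1\le\kappa<\infty$, the minimax risk over a class $\Pcal$ is
\[
 \mathcal R^\star_{n,p,\kappa}(\Pcal)
 =\inf_{\widehat Q}\sup_{P\in\Pcal}
 \E\int_\X W_p^\kappa(\widehat Q_x,Q_x)\,P_X(dx).
\]
The infimum runs over jointly measurable probability kernels. As noted in \cite{PMK}, these are exactly the output laws of unrestricted conditional generators. Constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on sample sizes, resolution levels, or the underlying distribution.

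\subsection{Regularity classes}

Let $\Qcal_0$ be the set of all Borel probability measures on $\Y$. For $\tau>0$ and fixed $1\le r,v\le\infty$, let $\Qcal_\tau$ be the set of probability densities $q$ with $\|q\|_{B^\tau_{r,v}(\Y)}\le L_Y$. We identify a density with its law. Fix $0<\beta\le1$ and $L_X>0$.

\begin{assumption}[Model without density bounds]\label{ass}
There is a Borel version of $x\mapsto Q_x$ such that, for $x,x'\in S_X$,
\[
 Q_x\in\Qcal_\tau,\qquad W_p(Q_x,Q_{x'})\le L_X|x-x'|^\beta .
\]
\end{assumption}

Denote this class by $\Pcal_{\beta,\tau}$. It places no condition on $P_X$. For $\tau>0$ we assume that $L_Y$ exceeds a constant depending on $d,\tau,r,v$, so that the ball contains densities with disconnected support. This condition is also made in \cite{NWB}, and only the lower bounds use it.

\subsection{Conditional distribution estimation}

Define
\begin{equation}\label{eq:alpha}
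 \alpha=\min\Bigl\{\frac1{2p},\ \frac{p+\tau}{p(d+\tau)},\ \frac{1+\tau}{d+2\tau}\Bigr\},
 \qquad
 \kappa_c=\frac1\alpha+\frac{d_x}\beta ,
\end{equation}
and put $\xi=(p+\tau)/(d+\tau)$ and $\zeta=\min\{1/2,p-1\}$. Call $\tau$ \emph{exceptional} if $\tau>0$ and $\xi=\zeta$. The only candidate is $\tau=(\zeta d-p)/(1-\zeta)$, which equals $d-2p$ when $p\ge3/2$. Set
\[
 \eta=\frac{1-\zeta}{\zeta}\Bigl(\frac1r-\frac1v\Bigr)_+\ \text{ if $\tau$ is exceptional},
 \qquad \eta=0\ \text{ otherwise}.
\]

\begin{theorem}[Conditional $W_p$ minimax rates]\label{thm:main}
Fix $1<p<\infty$, $1\le\kappa<\infty$, and $\tau\ge0$, and let $n$ be sufficiently large. If $\tau$ is not exceptional, then
\[
 \mathcal R^\star_{n,p,\kappa}(\Pcal_{\beta,\tau})\asymp n^{-\kappa/\kappa_c}\vee n^{-1}.
\]
If $\tau$ is exceptional, then
\[
 \Bigl\{\frac{(\log n)^\eta}{n}\Bigr\}^{\kappa/\kappa_c}\vee n^{-1}
 \lesssim\mathcal R^\star_{n,p,\kappa}(\Pcal_{\beta,\tau})
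 \lesssim(\log n)^\kappa\bigl(n^{-\kappa/\kappa_c}\vee n^{-1}\bigr).
\]
\end{theorem}

For unrestricted responses the rate is therefore exact in all cases, with $\kappa_c=d_x/\beta+\max\{d,2p\}$. At the exceptional smoothness, the pure power formula is false when $r<v$ and $\kappa\le\kappa_c$. Setting $p=1$ in \eqref{eq:alpha} recovers the exponents of \cite{PMK}. Table~\ref{tab} lists the regimes.

\begin{table}[ht]
\centering
\caption{The unconditional exponent. The middle regime is empty when $p\ge3/2$.}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Regime & $\alpha$ & Hardest alternatives\\
\midrule
$d\le2p+2\zeta\tau$ & $1/(2p)$ & two separated components\\
$2p+2\zeta\tau<d<(p+\tau)/\zeta-\tau$ & $(1+\tau)/(d+2\tau)$ & oscillations of a positive density\\
$d\ge(p+\tau)/\zeta-\tau$ & $(p+\tau)/\{p(d+\tau)\}$ & oscillations at low density\\
\bottomrule
\end{tabular}
\end{table}

\section{Conditional localization with unrestricted covariate distributions}\label{sec:loc}

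We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:uncond} and Proposition~\ref{prop:hard} below.

\subsection{Upper bound}

The construction is that of \cite{PMK}, except that a bound on the moment of order $2\kappa$ replaces sample splitting. Let $L_n=\log(en)$ if $\tau$ is exceptional and $L_n=1$ otherwise. By Theorem~\ref{thm:uncond}, for each $m\le n$ there is an estimator from $m$ observations whose $W_p^{2\kappa}$ risk over $\Qcal_\tau$ is $O\{(L_nm^{-\alpha})^{2\kappa}\}$.

Put $m_j=\lceil2^{j\beta/\alpha}\rceil$. Let $B_j(x)$ be the dyadic cell of side $2^{-j}$ containing $x$, with probability $\pi_j(x)$ and sample count $N_j(x)$. Take the largest $j$ with $N_j(x)\ge m_j$. Define $\widehat Q_x$ by applying the unconditional estimator to the first $m_j$ responses whose covariates lie in $B_j(x)$.

Fix $j$ and $B=B_j(x)$. Given which observations fall in $B$, their responses are i.i.d.\ with law $Q_B=\int Q_{x'}\,P_X(dx'\mid B)$. This mixture belongs to $\Qcal_\tau$, and convexity of $W_p^p$ gives $W_p(Q_B,Q_x)\lesssim2^{-j\beta}$ for $x\in S_X$. Level $j$ is selected only if $N_j(x)\ge m_j$ and $N_{j+1}(x)<m_{j+1}$. The Cauchy--Schwarz inequality therefore gives, for $P_X$-almost every $x$,
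\begin{equation}\label{eq:pointwise}
 \E W_p^\kappa(\widehat Q_x,Q_x)
 \lesssim L_n^\kappa\sum_{j\ge0}2^{-j\beta\kappa}\,\PP\{N_{j+1}(x)<m_{j+1}\}^{1/2}.
\end{equation}

Let $j(x)$ be the first level with $n\pi_j(x)<2m_j$. If $j+1<j(x)$, the probability in \eqref{eq:pointwise} is at most $e^{-n\pi_{j+1}(x)/8}$ by Chernoff's inequality. Also $\pi e^{-n\pi/16}\lesssim n^{-1}e^{-m_j/16}$ whenever $n\pi\ge2m_j$. After integration in $x$, these terms of the sum contribute at most
\[
 Cn^{-1}\sum_{j}2^{jd_x}e^{-m_j/16}\lesssim n^{-1}.
\]

The other terms sum to $O(2^{-j(x)\beta\kappa})$. The cells $B_{j(x)}(x)$ form a partition of $\X$. Such a cell $B$, of side $h_B$, has $P_X(B)\lesssim n^{-1}|B|h_B^{-\beta\kappa_c}$. Separating cells at the side length $h_*=n^{-1/(\beta\kappa_c)}$ gives
\[
 \sum_BP_X(B)h_B^{\beta\kappa}
 \lesssim h_*^{\beta\kappa}+n^{-1}\sum_{h_B\ge h_*}|B|\,h_B^{\beta(\kappa-\kappa_c)}
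 \lesssim n^{-\kappa/\kappa_c}+n^{-1}.
\]
This proves both upper bounds in Theorem~\ref{thm:main}.

\subsection{Matching lower bound}

We use a lattice design, which avoids interpolation between response laws. Put
\[
 n'=n/(\log n)^\eta,\qquad N=\lfloor c\,(n')^{1/(\beta\kappa_c)}\rfloor,\qquad m=\lceil2nN^{-d_x}\rceil .
\]
Let $P_X$ be uniform on a lattice of $N^{d_x}$ points with spacing $1/N$. At each point, independently, draw $Q_x$ uniformly from the family of Proposition~\ref{prop:hard} for sample size $m$. The diameter of that family is of order at most $\underline a(m)\asymp c^{\alpha d_x}(n')^{-1/\kappa_c}$. For small $c$ it is at most $L_XN^{-\beta}$, so Assumption~\ref{ass} holds.

By Markov's inequality, a given point receives at most $m$ observations with probability at least $1/2$. The responses at other points are independent of its response law. Proposition~\ref{prop:hard} and Jensen's inequality show that the Bayes risk is at least a constant times $(n')^{-\kappa/\kappa_c}$.

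\subsection{Rare covariate regions}

The term $n^{-1}$ arises as in \cite{PMK}. Since $\Qcal_\tau$ is convex, it contains fixed laws $Q,Q'$ with $0<W_p(Q,Q')\le L_X$. Take $|x_0-x_1|=1$ and $P_X=(1-n^{-1})\delta_{x_0}+n^{-1}\delta_{x_1}$. Let $Q_{x_0}=Q$ and $Q_{x_1}\in\{Q,Q'\}$. With probability at least $1/4$ the point $x_1$ is not observed. On that event the average loss at $x_1$ over the two alternatives is at least $\{W_p(Q,Q')/2\}^\kappa$. The minimax risk is thus at least $cn^{-1}$, which completes the proof of Theorem~\ref{thm:main}.

\section{Unconditional Wasserstein estimation}\label{sec:uncond}

Let $\mu_m$ be the empirical measure of $m$ independent observations from $Q$.

\begin{theorem}[Empirical measure]\label{thm:emp}
For $1<p<\infty$, $d\ge1$, and $1\le\kappa<\infty$,
\[
 \sup_{Q\in\Qcal_0}\{\E W_p^\kappa(\mu_m,Q)\}^{1/\kappa}\lesssim m^{-1/\max\{d,2p\}}.
\]
In particular, $\E W_2^2(\mu_m,Q)\le Cm^{-1/2}$ for every law $Q$ on $[0,1]^4$.
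\end{theorem}

Only the case $d=2p$ is new. There the usual dyadic bound pays $m^{-1/2}$ at each of $\log m$ scales. Appendix~\ref{app:emp} shows that this price is due only on cubes where the mass is unevenly spread. Each such cube lowers the Hellinger affinity with Lebesgue measure, so their contributions are summable over all scales.

Put $\underline a(m)=\{(\log m)^\eta/m\}^\alpha$. Put $\overline a(m)=m^{-\alpha}\log(em)$ if $\tau$ is exceptional and $\overline a(m)=m^{-\alpha}$ otherwise.

\begin{theorem}[Unconditional $W_p$ minimax rates]\label{thm:uncond}
For $1<p<\infty$, $\tau\ge0$, and $1\le\kappa<\infty$,
\[
 \underline a(m)\lesssim\inf_{\widehat Q}\sup_{Q\in\Qcal_\tau}\{\E W_p^\kappa(\widehat Q,Q)\}^{1/\kappa}\lesssim\overline a(m).
\]
The upper bound holds for all $m\ge1$ and the lower bound for all large $m$.
\end{theorem}

If $\tau=0$ or $d\le2p$, then $\alpha=1/\max\{d,2p\}$ and the empirical measure attains the upper bound. Appendix~\ref{app:besov} treats the remaining cases. A smooth density is locally close to a polynomial, whose zero set can cut a cube into parts that are costly to connect. We therefore replace cubes by pieces of polynomial level sets on which a Poincar\'e inequality holds. The main geometric fact is that $O(\ell^{-d})$ pieces suffice at scale $\ell$. The estimator fits the observed masses of such pieces.

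The lower bound follows from the next statement, proved in Appendix~\ref{app:lower}. Its diameter bound is needed for the conditional problem.

\begin{proposition}[Hard family with small diameter]\label{prop:hard}
For large $m$, the class $\Qcal_\tau$ contains a finite family of $W_p$-diameter $O(\underline a(m))$ with the following property. Under the uniform prior on the family, every possibly randomized estimator based on at most $m$ observations has expected $W_p$ loss at least $c\,\underline a(m)$.
\end{proposition}

\section{Discussion}

Theorem~\ref{thm:main}, together with the case $p=1$ in \cite{PMK}, gives the exact order of the risk for every finite Wasserstein order and every moment, apart from the exceptional smoothness. We have not closed the logarithmic gap at that value. We expect the lower bound to be sharp.

Our lower bound uses a discrete covariate law, and we do not claim that uniform covariates are least favorable in this model. The estimator requires $\beta$, $\tau$, and $L_Y$ to be known. In the smooth case it searches over nets and is not computationally efficient.

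\appendix

\section{Preliminaries}\label{app:prelim}

Let $\Dcal_j$ be the partition of $\Y$ into dyadic cubes of side $\ell_j=2^{-j}$. Write $\widehat R$ for the parent of a cube $R$, and $p'=p/(p-1)$. We use twice the elementary implication
\begin{equation}\label{eq:absorb}
 W^p\lesssim UW^{p-1}+V\quad\Longrightarrow\quad W\lesssim U+V^{1/p}.
\end{equation}

\begin{lemma}[Potential]\label{lem:pot}
Let $\mu,\nu\in\Qcal_0$ and $W=W_p(\mu,\nu)$. There are a Lipschitz function $f$ and a Borel function $D:\Y\to[0,\sqrt d]$ such that
\[
 W^p\le\int f\,d(\mu-\nu),\qquad \int D^p\,d\mu\le W^p,
\]
and, for all $x,y\in\Y$,
\begin{equation}\label{eq:haj}
 f(y)-f(x)\le p|x-y|\{D(x)+|x-y|\}^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Kantorovich duality \cite[Chapter~1]{San} gives continuous $f,g$ with
\[
 f(x)=\min_{z\in\Y}\{|x-z|^p-g(z)\},\qquad W^p=\int f\,d\mu+\int g\,d\nu .
\]
Taking $z=x$ shows that $g\le-f$, which proves the first inequality. Let $D(x)$ be the distance from $x$ to the set of minimizers $z$. This function is lower semicontinuous. An optimal coupling pairs $x$ with a minimizer, which proves the second inequality. If $z$ is a minimizer nearest to $x$, then $f(y)-f(x)\le|y-z|^p-|x-z|^p$, and \eqref{eq:haj} follows.
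\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
For each dyadic cube $R$ of side $\ell$ there is a function $F_R$ on $\R^d$, with Lipschitz constant $O(\ell^{p-1})$, such that
\[
 |f-F_R|\lesssim\ell D^{p-1},\qquad |\nabla F_R|\lesssim D^{p-1}\qquad\text{a.e. on }R.
\]
\end{lemma}

\begin{proof}
Let $G=\{x\in R:D(x)\le\ell\}$. If $G$ is empty, choose $x_0\in R$ with $D(x_0)\le2\inf_RD$, take $F_R=f(x_0)$, and apply \eqref{eq:haj} in both directions.

Otherwise \eqref{eq:haj} shows that $f|_G$ has Lipschitz constant $O(\ell^{p-1})$. Let $F_R$ be an extension with the same constant. For $y\in R\setminus G$, comparison with any point of $G$ gives $|f(y)-F_R(y)|\lesssim\ell D(y)^{p-1}$. The gradient bound holds there because $\ell<D$. Almost everywhere on $G$ we have $\nabla F_R=\nabla f$, and $|\nabla f|\le pD^{p-1}$ by \eqref{eq:haj}.
\end{proof}

For a finite Borel partition $\Acal$, put $H_\Acal^2(\mu,\nu)=\sum_{A\in\Acal}\{\sqrt{\mu(A)}-\sqrt{\nu(A)}\}^2$. Agrawal \cite{Agr} proved that the Kullback--Leibler divergence $\mathrm{KL}$ of the empirical cell frequencies from the true ones satisfies $\E e^{m\,\mathrm{KL}/2}\le2^{|\Acal|-1}$. Since $H_\Acal^2\le\mathrm{KL}$,
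\begin{equation}\label{eq:agr}
 \PP\{mH_\Acal^2(\mu_m,Q)>t\}\le2^{|\Acal|}e^{-t/2}.
\end{equation}

For $\tau>0$, fix an integer $k_0>\tau$. The embedding $B^\tau_{r,v}\subset B^\tau_{1,\infty}$ and Whitney's inequality \cite{DP} give the following approximation. For $q\in\Qcal_\tau$ and $j\ge0$, there is a function $P_j$, polynomial of degree less than $k_0$ on each cube of $\Dcal_j$, with
\begin{equation}\label{eq:whitney}
 \|q-P_j\|_{L^1}\lesssim\ell_j^\tau .
\end{equation}
With $P_{-1}=0$, the increment $P_i-P_{i-1}$ lies in an $L^1$ ball of radius $O(\ell_i^\tau)$ in a space of dimension $O(2^{id})$. For $i\le j$, this ball can be covered to accuracy $2^{i-j}\ell_j^\tau$ by $\exp\{C2^{id}(1+j-i)\}$ points. Summing over $i$ and moving the centers into the class, we obtain a set
\begin{equation}\label{eq:net}
 \mathcal N_j\subset\Qcal_\tau\quad\text{that is $C\ell_j^\tau$-dense in $L^1$, with }\log|\mathcal N_j|\lesssim2^{jd}.
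\end{equation}

\section{Upper bound for the empirical measure}\label{app:emp}

\begin{proof}[Proof of Theorem~\ref{thm:emp}]
Fix $t\ge1$. We bound the $L^t(\PP)$ norm of $W_p^p(\mu_m,Q)$. Let $J$ be the largest integer with $2^{Jd}\le m$. The dyadic bound \cite[Proposition~1]{WB} states that
\[
 W_p^p(\mu_m,Q)\lesssim\ell_J^p+\sum_{j=1}^J\ell_j^p\sum_{R\in\Dcal_j}|\mu_m(R)-Q(R)|.
\]
The inner sum is at most $2H_{\Dcal_j}(\mu_m,Q)$, whose $L^t$ norm is $O\{(2^{jd}/m)^{1/2}\}$ by \eqref{eq:agr}. This proves the theorem when $d\ne2p$. From now on $d=2p$, so that $d>\max\{2,p\}$.

\emph{Step 1: symmetrization.} By convexity of $W_p^p$, we may replace $Q$ by the empirical measure $\mu_m'$ of an independent sample $Y_1',\dots,Y_m'$. Exchanging $Y_i$ and $Y_i'$ according to independent uniform signs $\epsilon_i$ preserves the joint law. Condition on the pairs and put
\[
 \mu=\frac{\mu_m+\mu_m'}2,\qquad u=\frac1{2m}\sum_{i=1}^m\epsilon_i(\delta_{Y_i}-\delta_{Y_i'}).
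\]
The two exchanged empirical measures are $\mu\pm u$. By symmetry and the triangle inequality, it suffices to bound $W=W_p(\mu,\mu-u)$ uniformly in the pairs. Now $\mu$ is fixed, $|u|\le\mu$, and every set of positive mass has mass at least $1/(2m)$. Khintchine's inequality shows that $u(R)$ has norm $O\{(\mu(R)/m)^{1/2}\}$ in every fixed $L^s(\PP)$.

\emph{Step 2: expansion.} Take $f,D$ from Lemma~\ref{lem:pot} with $\nu=\mu-u$. For a cube $R$ of positive mass, let $f_R$ and $G_R$ be the $\mu$-averages of $f$ and $D^{p-1}$ over $R$. Jensen's inequality gives $\sum_{R\in\Dcal_j}\mu(R)G_R^{p'}\le W^p$.

A \emph{link} of level $j$, $1\le j\le J$, is a pair $e=(R,R')$ of cubes of positive mass such that $R\in\Dcal_j$, and $R'$ is either $\widehat R$ or a cube of $\Dcal_j$ sharing a face with $R$. Each cube belongs to boundedly many links. Put $\mu_e=\min\{\mu(R),\mu(R')\}$ and $\omega(e)=\mu_e^{1/2}|f_R-f_{R'}|$. Averaging \eqref{eq:haj} gives
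\begin{equation}\label{eq:link}
 \omega(e)\lesssim\mu_e^{1/2}\{\ell_j^p+\ell_j(G_R+G_{R'})\}.
\end{equation}
Set $z_e=|u(R)|\mu(R)^{-1/2}$ for $e=(R,\widehat R)$, and $z_e=0$ for the other links. Since $u(\Y)=0$,
\[
 \int f\,du=\sum_{j=1}^J\sum_{R\in\Dcal_j}(f_R-f_{\widehat R})u(R)+\sum_{R\in\Dcal_J}\int_R(f-f_R)\,du,
\]
where the sums run over cubes of positive mass. Applying \eqref{eq:haj} and $|u|\le\mu$ to the last sum gives
\begin{equation}\label{eq:expand}
 W^p\le\sum_ez_e\omega(e)+C(\ell_JW^{p-1}+\ell_J^p).
\end{equation}

\emph{Step 3: moving weights to finer links.} Let $k$ be an integer, to be chosen depending only on $d$. Call a cube $R$ of positive mass \emph{regular} if every descendant $S$ lying $k+1$ levels below it satisfies
\[
 \frac12\le\frac{\mu(S)/|S|}{\mu(R)/|R|}\le2 .
\]
The same inequalities then hold for the coarser descendants. Call a link \emph{good} if its level $j$ is at most $J-k$ and both of its cubes are regular.

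For a good link $e=(R,R')$, write $e'\prec e$ if $e'$ joins two cubes of $\Dcal_{j+k}$ inside the box $R\cup R'$. Both $f_R$ and $f_{R'}$ are averages of the values $f_S$, $S\in\Dcal_{j+k}$, with weights at most $2^{1-kd}$. The discrete $\ell^1$ Poincar\'e inequality on a box with sides at most $2^{k+1}$ has constant $C_d2^k$. Hence
\[
 |f_R-f_{R'}|\le C_d2^{k(1-d)}\sum_{(S,S')\prec e}|f_S-f_{S'}|.
\]
Regularity also gives $\mu_{e'}\ge2^{-(k+1)d-1}\mu_e$ for $e'\prec e$. Therefore
\[
 \omega(e)\le C_d'2^{k(1-d/2)}\sum_{e'\prec e}\omega(e').
\]
A given $e'$ satisfies $e'\prec e$ for at most $M=4d+2^d$ links $e$. Since $d>2$, we can fix $k$ so that $C_d'2^{k(1-d/2)}\le1/(2M)$.

Define recursively, from coarse to fine levels,
\[
 \widetilde z_{e'}=z_{e'}+\frac1{2M}\sum_{e\text{ good}:\ e'\prec e}\widetilde z_e .
\]
Multiplying by $\omega(e')$ and summing gives $\sum_e\widetilde z_e\omega(e)\ge\sum_ez_e\omega(e)+\sum_{e\text{ good}}\widetilde z_e\omega(e)$. Thus
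\begin{equation}\label{eq:push}
 \sum_ez_e\omega(e)\le\sum_{e\text{ not good}}\widetilde z_e\omega(e).
\end{equation}
The set of good links depends only on $\mu$. By induction on the level, each $\widetilde z_e$ has norm $O(m^{-1/2})$ in every fixed $L^s(\PP)$.

\emph{Step 4: packing of irregular cubes.} Put $\Phi_j=\sum_{R\in\Dcal_j}\{\mu(R)|R|\}^{1/2}$, so that $0\le\Phi_j\le1$. For every cube $R$, the descendants $S$ lying $k+1$ levels below satisfy $\sum_S\{\mu(S)|S|\}^{1/2}\le\{\mu(R)|R|\}^{1/2}$ by Cauchy--Schwarz. If $R$ is irregular, the vector $(\mu(S)/\mu(R))_S$ is bounded away from the uniform vector, and this inequality improves by a factor $1-c_k<1$. Hence
\[
 c_k\sum_{R\text{ irregular}}\{\mu(R)|R|\}^{1/2}\le\sum_{j\ge0}(\Phi_j-\Phi_{j+k+1})\le k+1 .
\]
A link that is not good contains an irregular cube or belongs to one of the last $k$ levels. Write $j(e)$ for the level of $e$. Since $\ell_j^p=|R|^{1/2}$ for $R\in\Dcal_j$, we conclude that
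\begin{equation}\label{eq:pack}
 \sum_{e\text{ not good}}\ell_{j(e)}^p\mu_e^{1/2}\lesssim1 .
\end{equation}

\emph{Step 5: conclusion.} Combining \eqref{eq:link}--\eqref{eq:push} with H\"older's inequality at each level gives $W^p\lesssim UW^{p-1}+V$, where
\[
 V=\ell_J^p+\sum_{e\text{ not good}}\widetilde z_e\ell_{j(e)}^p\mu_e^{1/2},
 \qquad
 U=\ell_J+\sum_{j=1}^J\ell_j\Bigl(\sum_{j(e)=j}\widetilde z_e^{\,p}\mu_e^{1-p/2}\Bigr)^{1/p}.
\]
By \eqref{eq:pack}, $\|V\|_{L^t}\lesssim m^{-1/2}$. The sum $\sum_{j(e)=j}\mu_e^{1-p/2}$ is $O(2^{jdp/2})$ if $p\le2$, by concavity. It is $O(2^{jd}m^{p/2-1})$ if $p>2$, because $\mu_e\ge1/(2m)$. Therefore
\[
 \|U\|_{L^{pt}}\lesssim\ell_J+\sum_{j=1}^J\ell_j(2^{jd}/m)^{1/\max\{2,p\}}\lesssim\ell_J\asymp m^{-1/(2p)},
\]
where we used $d>\max\{2,p\}$. Now \eqref{eq:absorb} completes the proof.
\end{proof}

\section{Upper bound for Besov densities}\label{app:besov}

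Throughout this appendix, $\tau>0$ and $d>2p$.

\subsection{Charts for semialgebraic sets}

A set has \emph{complexity} at most $N$ if it is a Boolean combination of at most $N$ polynomial inequalities of degree at most $N$. We use the L-regular decomposition theorem with parameters \cite{Kur,KP}; see also \cite[Section~3.1]{Val}. Applied to the family of all sets of a given complexity, it yields the following statement.

\begin{quote}
For $s\ge2$ and $N\ge1$ there is $N'$ such that every bounded set in $\R^s$ of complexity at most $N$ is, up to a null set, a disjoint union of at most $N'$ subsets which, in suitable orthonormal coordinates, have the form
\begin{equation}\label{eq:cell}
 \{(y',y_s):y'\in B,\ g_-(y')<y_s<g_+(y')\}.
\end{equation}
Here $B\subset\R^{s-1}$ is open, $g_-<g_+$ are $C^1$ on $B$ with $|\nabla g_\pm|\le N'$, and $B$ and the graphs of $g_\pm$ have complexity at most $N'$.
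\end{quote}

A \emph{chart of size $\ell$} with constant $K$ is a set $A=\phi((0,1)^s)$, where $\phi$ is a $C^1$ diffeomorphism onto its image such that
\[
 \|D\phi\|\le K\ell,\qquad \sup|\det D\phi|\le K\inf|\det D\phi| .
\]
A chart may be arbitrarily thin.

\begin{lemma}[Covering by charts]\label{lem:charts}
Let $S\subset\R^s$ have complexity at most $N$ and lie in the ball of radius $R_0$ about the origin, and let $0<\theta\le1/2$. Then $S$ contains at most $K\log^s(1/\theta)$ disjoint charts of size one with constant $K$ that cover all of $S$ except measure $K\theta$. Here $K$ depends only on $s,N,R_0$.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=1$, the set is a union of boundedly many intervals and points. For $s\ge2$, it suffices to treat a set \eqref{eq:cell}. Discard the part where $g_+-g_-<2\theta$, which has measure $O(\theta)$. The rest of the base is covered by $O(\log(1/\theta))$ disjoint sets
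\[
 B_t=\{y'\in B:t\le g_+(y')-g_-(y')<2t\},\qquad t\in2^{\mathbb Z}\cap[\theta,2R_0].
\]
Their complexity is bounded, by the Tarski--Seidenberg theorem. Apply the induction hypothesis to each $B_t$, and lift each resulting parametrization $\phi'$ to
\[
 \phi(z',z_s)=\bigl(\phi'(z'),\ (1-z_s)g_-(\phi'(z'))+z_sg_+(\phi'(z'))\bigr).
\]
The derivative of $\phi$ is bounded. Its Jacobian is $\det D\phi'$ times a factor in $[t,2t)$, so it varies by a bounded ratio. The uncovered measure is $O(\theta+\sum_tt\theta)=O(\theta)$.
\end{proof}

From now on, charts lie in $\R^d$ and have uniformly bounded constants. Let $A$ be a chart of size $\ell$ and let $F$ be Lipschitz. Write $c_A(F)$ for the mean of $F\circ\phi$ over $(0,1)^d$. The pointwise Poincar\'e inequality on the cube \cite[Lemma~7.16]{GT} gives
\begin{equation}\label{eq:poincare}
 |F-c_A(F)|\lesssim\ell\,\mathsf I_A|\nabla F|\quad\text{a.e. on }A,
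 \qquad
 \mathsf I_Ag(\phi(z))=\int_{(0,1)^d}\frac{g(\phi(z'))}{|z-z'|^{d-1}}\,dz'.
\end{equation}
The kernel is integrable and the Jacobian ratio is bounded. Hence the positive operator $\mathsf I_A$ has norm $O(1)$ on $L^s(A,dy)$ for every $1\le s\le\infty$.

\subsection{Partitions adapted to a density}

\begin{lemma}[Adapted partition]\label{lem:partition}
Let $\nu\in\Qcal_\tau$, $j\ge0$, and $\ell=\ell_j$. Each $R\in\Dcal_j$ contains $N_R$ disjoint charts of size $\ell$ such that the following statements hold.
\begin{enumerate}
\item[(i)] $\sum_{R\in\Dcal_j}(1+N_R)^2\lesssim2^{jd}$.
\item[(ii)] There is a function $\sigma$, zero outside the charts, with $\|\nu-\sigma\|_{L^1}\lesssim\ell^\tau$. On each chart $A$ it satisfies $\rho_A\le\sigma\le2\rho_A$ for a constant $\rho_A>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=P_j$ be as in \eqref{eq:whitney} for $\nu$, and put $\Lambda_R=\ell^{-\tau}\sup_R|P|$. We distinguish three cases.

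If $\Lambda_R\le2$, use no chart. If $\Lambda_R>2$ and $\sup_R|P|\le2\inf_R|P|$, use the interior of $R$ when $P>0$ on $R$, and no chart when $P<0$. Call the remaining cubes \emph{singular}. In a singular cube, consider the level sets
\[
 \{y\in R:\rho_i<P(y)\le2\rho_i\},\qquad \rho_i=2^{-i-1}\Lambda_R\ell^\tau,\quad 0\le i\le\log_2\Lambda_R .
\]
Rescale $R$ to the unit cube and apply Lemma~\ref{lem:charts} to each of them with $\theta=1/\Lambda_R$. This gives $N_R\lesssim\log^{d+1}\Lambda_R$.

Let $\sigma=P$ on the charts and $\sigma=0$ elsewhere. In a singular cube the last $\rho_i$ is less than $\ell^\tau$, and $\sum_i\rho_i\theta\le\ell^\tau$. Thus $\int_R|P_+-\sigma|\lesssim\ell^\tau|R|$ in all three cases. Since $|\nu-P_+|\le|\nu-P|$, this proves (ii).

For (i), let $M=2^i$ with $i\ge0$, and let $E_i$ be the union of the singular cubes with $\Lambda_R\ge M^{2\tau}$. We claim that
\begin{equation}\label{eq:rare}
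 |E_i|\lesssim M^{-\tau}+M^{-1/k_0}.
\end{equation}
If $i>j$, equivalence of norms on polynomials gives $\sum_R|R|\sup_R|P|\lesssim1$. Hence $|E_i|\lesssim(M^{2\tau}\ell^\tau)^{-1}\le M^{-\tau}$.

If $i\le j$, compare $P$ with $P'=P_{j-i}$. Norm equivalence and \eqref{eq:whitney} give
\[
 \sum_{R\in\Dcal_j}|R|\sup_R|P-P'|\lesssim(M\ell)^\tau .
\]
The cubes with $\sup_R|P-P'|>M^{2\tau}\ell^\tau/10$ therefore have total volume $O(M^{-\tau})$.

Next let $R^*\in\Dcal_{j-i}$. For $R\subset R^*$, Markov's inequality for polynomials gives $\operatorname{osc}_RP'\lesssim M^{-1}\sup_{R^*}|P'|$. Any such cube with $\operatorname{osc}_RP'>\sup_R|P'|/10$ therefore lies in $\{|P'|\le CM^{-1}\sup_{R^*}|P'|\}$. The Remez inequality \cite{BG} states that a nonzero polynomial of degree at most $k_0$ on a cube is at most $t$ times its maximum modulus on a set of relative volume $O(t^{1/k_0})$. These cubes thus have total volume $O(M^{-1/k_0})$.

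Any other cube with $\Lambda_R\ge M^{2\tau}$ satisfies $\sup_R|P-P'|\le\sup_R|P|/10$, and so
\[
 \operatorname{osc}_RP\le\bigl(\tfrac{11}{100}+\tfrac15\bigr)\sup_R|P|<\tfrac12\sup_R|P| .
\]
Such a cube is not singular, which proves \eqref{eq:rare}. Finally,
\[
 \sum_R|R|(1+N_R)^2\lesssim1+\sum_{i\ge0}(1+i)^{2d+2}|E_i|\lesssim1,
\]
which is (i).
\end{proof}

Let $\Pi_j(\nu)$ be the partition of $\Y$ into these charts and the remainder of each cube. Put $\Pi_{-1}=\{\Y\}$. By (i) and Cauchy--Schwarz, the common refinement of $\Pi_j(\nu)$ and $\Pi_{j-1}(\nu')$ has $O(2^{jd})$ atoms for all $\nu,\nu'\in\Qcal_\tau$.

\begin{lemma}[Approximation of potentials]\label{lem:approx}
Let $\mu$ be a probability density, and let $\nu\in\Qcal_\tau$ satisfy $\|\mu-\nu\|_{L^1}\lesssim\ell_j^\tau$. Let $f,D,W$ be as in Lemma~\ref{lem:pot} for $\mu$ and any second law. There is a function $f_j$, constant on the atoms of $\Pi_j(\nu)$, such that $|f-f_j|\le a_j+b_j$ $\mu$-almost everywhere, where
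\[
 \|a_j\|_{L^{p'}(\mu)}\lesssim\ell_jW^{p-1},\qquad \|b_j\|_{L^2(\mu)}\lesssim\ell_j^{p+\tau/2}.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$, take $\sigma$ from Lemma~\ref{lem:partition}, and put $H=\{\mu<\sigma/2\}$ and $E=\{\mu>2\sigma\}$. Then
\begin{equation}\label{eq:holes}
 \int_H\sigma+\int_E\mu\le2\|\mu-\sigma\|_{L^1}\lesssim\ell^\tau .
\end{equation}
Up to a $\mu$-null set, $E$ contains the complement of the charts.

Let $F_R$ be as in Lemma~\ref{lem:trunc}. Set $f_j=c_A(F_R)$ on a chart $A\subset R$. On the remainder of $R$, let $f_j$ be any value taken by $F_R$ on $R$. Then $|F_R-f_j|\lesssim\ell^p$ throughout $R$. On a chart we also have $|\nabla F_R|\lesssim D^{p-1}\1_{H^c}+\ell^{p-1}\1_H$. By \eqref{eq:poincare}, the required pointwise bound holds with
\begin{align*}
 a_j&=C\ell\Bigl\{D^{p-1}+\sum_A\1_{A\setminus E}\,\mathsf I_A(D^{p-1}\1_{H^c})\Bigr\},\\
 b_j&=C\ell^p\Bigl\{\1_E+\sum_A\1_{A\setminus E}\,\mathsf I_A\1_H\Bigr\}.
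\end{align*}
We have $\mu\le4\rho_A$ on $A\setminus E$ and $\mu\ge\rho_A/2$ on $A\setminus H$. Boundedness of $\mathsf I_A$ on $L^{p'}$ and $L^2$ therefore gives
\[
 \int a_j^{p'}\,d\mu\lesssim\ell^{p'}\int D^p\,d\mu,
 \qquad
 \int b_j^2\,d\mu\lesssim\ell^{2p}\Bigl\{\mu(E)+\sum_A\rho_A|A\cap H|\Bigr\}.
\]
The claims follow from Lemma~\ref{lem:pot} and \eqref{eq:holes}.
\end{proof}

\subsection{The estimator}

Let $I\le J$ be the largest integers with $2^{I(d+2\tau)}\le m$ and $2^{J(d+\tau)}\le m$, respectively. Put
\[
 \delta_j=2^{jd}/m,\qquad \lambda_j=\delta_j\ell_j^{-\tau}.
\]
Thus $\lambda_J\le1<\lambda_{J+1}$. For $0\le j\le J$, let $\mathfrak A_j$ consist of the following partitions, built from the nets \eqref{eq:net}:
\begin{enumerate}
\item[(a)] the common refinements of $\Pi_j(\nu)$ and $\Pi_{j-1}(\nu')$, for $\nu\in\mathcal N_j$ and $\nu'\in\mathcal N_{j-1}$, with $\Pi_{-1}$ used when $j=0$;
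\item[(b)] the partitions $\{S,S^c\}$ with $S=\{\nu-\nu'>\lambda_j(\nu+\nu')\}$, for $\nu,\nu'\in\mathcal N_j$.
\end{enumerate}
Each has $O(2^{jd})$ atoms, and $\log|\mathfrak A_j|\lesssim2^{jd}$. Define
\[
 T(q')=\max_{0\le j\le J}\ \max_{\Acal\in\mathfrak A_j}\ \delta_j^{-1}H_\Acal^2(\mu_m,q'),
\]
and choose $\widehat q\in\Qcal_\tau$ with $T(\widehat q)\le\inf_{q'\in\Qcal_\tau}T(q')+1$. The criterion depends on the data through finitely many counts, so this choice can be made measurably.

Let $q\in\Qcal_\tau$ be the true density. By \eqref{eq:agr},
\[
 \PP\{T(q)>t\}\le\sum_{j\ge0}\exp\{(C-t/2)2^{jd}\}.
\]
Hence $Z=4T(q)+2$ has moments of every order, bounded uniformly in $m$ and $q$. Put
\[
 \mu=\frac{q+\widehat q}2\in\Qcal_\tau,\qquad u=\frac{q-\widehat q}2,\qquad w=\frac u\mu\in[-1,1],
\]
with the convention $0/0=0$. For $\Acal\in\mathfrak A_j$, the triangle inequality gives
\begin{equation}\label{eq:chi}
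 \sum_{A\in\Acal}\frac{u(A)^2}{\mu(A)}\le H_\Acal^2(q,\widehat q)\le Z\delta_j .
\end{equation}

\begin{lemma}[Tails of the relative error]\label{lem:tail}
For $0\le i\le J$, we have $\int(|w|-\lambda_i)_+\,d\mu\lesssim Z\ell_i^\tau$.
\end{lemma}

\begin{proof}
Choose $\nu,\nu'\in\mathcal N_i$ within $C\ell_i^\tau$ of $q,\widehat q$ in $L^1$, and let $S$ be their set in (b). Since $\lambda_i\le1$, the function $u-\lambda_i\mu$ is within $O(\ell_i^\tau)$ in $L^1$ of a function that is positive exactly on $S$. By \eqref{eq:chi},
\begin{align*}
 \int(u-\lambda_i\mu)_+
 &\le u(S)-\lambda_i\mu(S)+C\ell_i^\tau\\
 &\le\{Z\delta_i\mu(S)\}^{1/2}-\lambda_i\mu(S)+C\ell_i^\tau
 \le\frac{Z\delta_i}{4\lambda_i}+C\ell_i^\tau .
\end{align*}
Now use $\delta_i/\lambda_i=\ell_i^\tau$, and repeat the argument with $q$ and $\widehat q$ exchanged.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uncond}]
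We bound $W=W_p(\mu,\widehat q)$. The same argument with $-u$ bounds $W_p(\mu,q)$, and the triangle inequality then bounds $W_p(\widehat q,q)$. Below, $\|\cdot\|_s$ is the norm of $L^s(\mu)$.

For $0\le j\le J$, choose $\nu_j\in\mathcal N_j$ within $C\ell_j^\tau$ of $\mu$. Take $f$ from Lemma~\ref{lem:pot} for the pair $(\mu,\widehat q)$, and $f_j$ from Lemma~\ref{lem:approx}. Let $f_{-1}$ be the constant $f(0)$, for which that lemma's conclusion holds with $a_{-1}=0$ and $b_{-1}=C$. Let $w_j$ be the conditional expectation of $w$, under $\mu$, given the common refinement of $\Pi_j(\nu_j)$ and $\Pi_{j-1}(\nu_{j-1})$. Put $f_{J+1}=f$ and $w_{J+1}=w$. Then
\[
 W^p\le\int fw\,d\mu=\sum_{j=0}^{J+1}\int(f_j-f_{j-1})w_j\,d\mu\lesssim UW^{p-1}+V,
\]
where
\[
 U=\sum_{j=0}^{J+1}\ell_j\|w_j\|_p,\qquad V=\sum_{j=0}^{J+1}\ell_j^{p+\tau/2}\|w_j\|_2 .
\]

Jensen's inequality and Lemma~\ref{lem:tail} give
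\begin{equation}\label{eq:tailj}
 \int_{\{|w_j|>2\lambda_i\}}|w_j|\,d\mu\lesssim Z\ell_i^\tau,\qquad 0\le i\le J,\quad 0\le j\le J+1 .
\end{equation}
We also have
\begin{equation}\label{eq:l2}
 \|w_j\|_2^2\lesssim Z\delta_j,\qquad 0\le j\le J+1 .
\end{equation}
For $j\le J$ this is \eqref{eq:chi}. For $j=J+1$, split the range of $|w|$ at the points $2\lambda_i$. Then \eqref{eq:tailj} gives $\|w\|_2^2\lesssim\lambda_0^2+Z\sum_{i\le J}\lambda_i\ell_i^\tau\lesssim Z\delta_J$.

By \eqref{eq:l2},
\begin{equation}\label{eq:V}
 V\lesssim(Z/m)^{1/2}\sum_{j=0}^{J+1}\ell_j^{(d+\tau)(\xi-1/2)}.
\end{equation}
If $\xi\ne1/2$, the sum is geometric and $V\lesssim Z^{1/2}(m^{-1/2}+m^{-\xi})$. If $\xi=1/2$, then $V\lesssim Z^{1/2}m^{-1/2}\log(em)$.

Suppose that $p\ge2$. Since $|w_j|\le1$, we have $\|w_j\|_p^p\lesssim Z\delta_j$. As $d>p$, it follows that $U\lesssim Z^{1/p}\ell_J\delta_J^{1/p}\lesssim Z^{1/p}m^{-\xi/p}$.

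Suppose that $1<p<2$. Define
\begin{equation}\label{eq:y}
 y_i=\ell_i^{p+\tau}\lambda_i^{p-1}=m^{1-p}\ell_i^{(d+\tau)(\xi-p+1)},
 \qquad
 y_I\asymp m^{-p(1+\tau)/(d+2\tau)},\quad y_J\asymp m^{-\xi}.
\end{equation}
Since $d>2$ and $\|w_j\|_p\le\|w_j\|_2$, the levels $j<I$ contribute $O(Z^{1/2}\ell_I\delta_I^{1/2})=O(Z^{1/2}y_I^{1/p})$ to $U$. For $j\ge I$, split the range of $|w_j|$ at $2\lambda_I,\dots,2\lambda_j$. Use \eqref{eq:tailj} between these points and \eqref{eq:l2} above the last one. Since $\lambda_I\le\ell_I^\tau$, this gives
\[
 \|w_j\|_p^p\lesssim\lambda_I^p+Z\sum_{I\le i<j}\lambda_i^{p-1}\ell_i^\tau+Z\lambda_j^{p-2}\delta_j
 \lesssim Z\sum_{i=I}^j\lambda_i^{p-1}\ell_i^\tau .
\]
Thus $\ell_j\|w_j\|_p\lesssim Z^{1/p}\sum_{i=I}^j2^{i-j}y_i^{1/p}$, and
\begin{equation}\label{eq:U}
 U\lesssim Z\sum_{i=I}^{J+1}y_i^{1/p}.
\end{equation}
If $\xi\ne p-1$, this sum is geometric and is of order $y_I^{1/p}+y_J^{1/p}$. If $\xi=p-1$, it is $O(m^{-\xi/p}\log(em))$.

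The three endpoint values $m^{-1/2}$, $m^{-\xi}$, and $y_I$ are all $O(m^{-p\alpha})$. It remains to check the logarithms. If $\xi=1/2>p-1$, then \eqref{eq:y} and $J-I\asymp\log m$ show that $y_I$ exceeds $m^{-1/2}$ by a positive power of $m$. This absorbs the logarithm in \eqref{eq:V}. If $\xi=p-1>1/2$, then $m^{-1/2}$ exceeds $m^{-\xi}$ by a positive power of $m$, which absorbs the logarithm in \eqref{eq:U}. A logarithm therefore survives only when $\xi=\zeta$. By \eqref{eq:absorb}, $W\lesssim Z\,\overline a(m)$ in every case, and the moment bounds for $Z$ finish the proof.
\end{proof}

\section{Unconditional lower bounds}\label{app:lower}

The families with a single scale are variants of those in \cite{NWB}. We give the argument in order to control their diameter and to combine scales at the exceptional smoothness.

\subsection{A hypercube of local perturbations}

Fix a smooth probability density $g_0$ supported in the interior of $\Y\cap\{y_1>2/3\}$. Fix a nonzero smooth function $0\le\chi\le1$ supported in the ball of radius $1/20$ about the origin. Let $R_i\subset\Y\cap\{y_1<1/2\}$ be disjoint cubes with centers $o_i$ and sides $s_i$, and put
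\[
 \chi_i^\pm(y)=\chi\bigl((y-o_i)/s_i\mp e_1/8\bigr),\qquad \psi_i=\chi_i^+-\chi_i^- .
\]
The supports of $\chi_i^+$ and $\chi_i^-$ are at least $s_i/8$ apart, and at least $s_i/4$ from the complement of $R_i$. For signs $\theta_i\in\{-1,1\}$, set
\[
 q_\theta=g+\Bigl(1-\int g\Bigr)g_0+\sum_i\theta_i\varepsilon_i\psi_i .
\]
The background $g\ge0$ is supported in $\{y_1\le1/2\}$ and has mass at most one. It has one of two forms, each with associated weights $\omega_i$:
\begin{align*}
 \text{islands:}\quad&g=\textstyle\sum_i\rho_i(\chi_i^++\chi_i^-),&\omega_i&=s_i^{d+p}\varepsilon_i;\\
 \text{plateaus:}\quad&g=\rho_i\text{ on }R_i,&\omega_i&=s_i^{d+p}\varepsilon_i^p\rho_i^{1-p}.
\end{align*}

\begin{lemma}[Separation and testing]\label{lem:cube}
Suppose that $0<\varepsilon_i\le\rho_i/2$ and $\varepsilon_i^2s_i^d/\rho_i\le c_0/m$ for a sufficiently small constant $c_0$. Put $\Omega=\sum_i\omega_i$. The family $\{q_\theta\}$ has $W_p$-diameter $O(\Omega^{1/p})$. Its Bayes risk under $W_p$ loss and the uniform prior, with at most $m$ observations, is at least $c\,\Omega^{1/p}$.
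\end{lemma}

\begin{proof}
Let $\Delta=\{i:\theta_i\ne\theta_i'\}$. We first prove that
\begin{equation}\label{eq:hamming}
 W_p^p(q_\theta,q_{\theta'})\asymp\sum_{i\in\Delta}\omega_i .
\end{equation}
For islands and $i\in\Delta$, one bump in $R_i$ has excess mass of order $\varepsilon_is_i^d$. This mass must travel at least $s_i/8$, and it suffices to move it to the other bump. This gives both inequalities.

For plateaus, $\psi_i$ is the derivative in $y_1$ of a function of size $O(s_i)$ supported in $R_i$. The linear interpolation of the two densities is at least $\rho_i/2$ on $R_i$. The Benamou--Brenier formula \cite{San} then gives the upper bound.

For the lower bound, put $\gamma_i=c_1(s_i\varepsilon_i/\rho_i)^{p-1}$ and $h_i=\theta_i\gamma_is_i\psi_i$. This function has Lipschitz constant $O(\gamma_i)$ and is bounded by $c_1s_i^p$. For small $c_1$,
\[
 h_i(x)-h_i(y)\le\tfrac12|x-y|^p+C\gamma_i^{p'}\1_{R_i}(y).
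\]
For $y\in R_i$ this is Young's inequality. For $y\notin R_i$ it follows from the distance between $y$ and the support of $h_i$. For given $x,y$, at most two indices have a nonzero left-hand side. Sum over those indices in $\Delta$ and integrate against an optimal coupling to obtain
\[
 W_p^p(q_\theta,q_{\theta'})
 \ge\sum_{i\in\Delta}\Bigl\{\int h_i(q_\theta-q_{\theta'})-C\gamma_i^{p'}\rho_is_i^d\Bigr\}
 =(C'c_1-Cc_1^{p'})\sum_{i\in\Delta}\omega_i .
\]
Since $p'>1$, a small $c_1$ proves \eqref{eq:hamming}. The diameter bound follows.

Changing one sign changes the law by squared Hellinger distance $O(c_0/m)$. For small $c_0$, the corresponding $m$-sample laws are within $1/2$ in total variation. Given an estimator, let $\widehat\theta$ index a nearest member of the family. As in Assouad's lemma, each coordinate of $\widehat\theta$ is wrong with probability at least $1/4$. The sum $\Sigma$ of the weights of the wrong coordinates satisfies $\E\Sigma\ge\Omega/4$ and $\Sigma\le\Omega$, so $\E\Sigma^{1/p}\ge\Omega^{1/p}/4$. The estimator's loss is at least $W_p(q_\theta,q_{\widehat\theta})/2$, and \eqref{eq:hamming} concludes the proof.
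\end{proof}

\subsection{Choice of the scales}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We construct families in $\Qcal_\tau$ and use one with $\Omega\asymp\underline a(m)^p$. Let $I,J$ be as in Appendix~\ref{app:besov}, and let $y_j$ be given by \eqref{eq:y}. These definitions make sense for all $p>1$, $d\ge1$, and $\tau\ge0$. Below, $c$ is a small constant.

Class membership for $\tau>0$ rests on the following estimate. Let $G_j$ be a sum of disjointly supported copies of $\chi$ at scale $\ell_j$, with coefficients bounded by $t_j$ and supports of total volume at most $V_0$. Its differences of order $k_0$ with step $z$ have $L^r$ norm $O(t_jV_0^{1/r}\min\{1,|z|/\ell_j\}^{k_0})$. The characterization of Besov norms by differences then gives
\begin{equation}\label{eq:besov}
 \Bigl\|\sum_jG_j\Bigr\|_{B^\tau_{r,v}}\lesssim V_0^{1/r}\bigl\|(t_j\ell_j^{-\tau})_j\bigr\|_{\ell^v}.
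\end{equation}

\emph{One pair of islands.} Take a single cube of fixed size, a fixed $\rho>0$, and $\varepsilon=cm^{-1/2}$. Then $\Omega\asymp m^{-1/2}$.

\emph{One plateau.} For $j\in\{I,J\}$, fill a fixed cube with order $\ell_j^{-d}$ cubes of side $\ell_j$. Take
\[
 \rho=cm\ell_j^{d+2\tau},\qquad \varepsilon=c\ell_j^\tau/2,
\]
and let $g$ be $\rho$ times a fixed smooth cutoff. We have $\rho\lesssim c$ because $j\ge I$, and $\varepsilon\le\rho/2$ because $j\le J$. Also $\varepsilon^2\ell_j^d/\rho=c/(4m)$. Lemma~\ref{lem:cube} applies with $\Omega\asymp y_j$, and \eqref{eq:besov} bounds the Besov norm by a constant.

The largest of $m^{-1/2}$, $y_I$, and $y_J$ is of order $m^{-p\alpha}$. This proves the proposition when $\eta=0$.

\emph{Many scales.} Suppose that $\tau$ is exceptional and $r<v$. By \eqref{eq:y}, $p\alpha=\zeta$. Use the $K\asymp\log m$ levels $j$ in the middle third of $[I,J]$, and put $\Gamma=K^{1/r-1/v}$. Give each level its own slab of width of order $1/K$, with gaps of the same order between slabs. Fill the slab of level $j$ with order $K^{-1}\ell_j^{-d}$ cubes of side $\ell_j$. By \eqref{eq:besov} with $V_0\asymp1/K$, bumps with coefficients $O(\Gamma\ell_j^\tau)$ have bounded total Besov norm.

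If $p\ge3/2$, then $d=2p+\tau$. Use islands with
\[
 \rho_j=\Gamma\ell_j^\tau,\qquad \varepsilon_j=c\{\rho_j/(m\ell_j^d)\}^{1/2}\le c\rho_j .
\]
The mass of $g$ tends to zero, and $\Omega\asymp K^{-1}\sum_j\ell_j^p\varepsilon_j\asymp(\Gamma/m)^{1/2}$.

If $p<3/2$, then $y_j=m^{1-p}$ for all $j$. Use plateaus with
\[
 \rho_j=m\Gamma^2\ell_j^{d+2\tau},\qquad \varepsilon_j=c\Gamma\ell_j^\tau\le c\rho_j .
\]
Let $g$ be the sum of the $\rho_j$ times smooth cutoffs of the slabs. These cutoffs have $C^{k_0}$ norm $O(K^{k_0})$, while all $\rho_j$ are bounded by a fixed negative power of $m$. Hence the mass and the Besov norm of $g$ tend to zero. Here $\Omega\asymp K^{-1}\sum_j\Gamma^{2-p}y_j=\Gamma^{2-p}m^{1-p}$.

In both cases $\varepsilon_j^2\ell_j^d/\rho_j=c^2/m$, so Lemma~\ref{lem:cube} applies, and $\Omega\asymp\Gamma^{1-\zeta}m^{-\zeta}\asymp\underline a(m)^p$.
\end{proof}

\end{document}
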